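# The base of an equidimensional minimal elliptic threefold: a complete classification of its singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grassi proved that, when there are no multiple fibres, the base of a suitable minimal model of an elliptic threefold has only cyclic quotient singularities of order at most 6. We remove the hypothesis on multiple fibres. The base of any equidimensional minimal elliptic threefold has only cyclic quotient singularities $\frac1n(1,q)$, and either $n\le 6$ or $n$ divides the degree of every multisection. We determine the local structure of the base together with its divisor of multiple fibres, and show that every case in the classification occurs.

## 1. Introduction

We work over $\mathbb C$, under the following hypothesis.

> **(H)** $f:X\to S$ is a projective surjective morphism with connected fibres from a quasi-projective terminal threefold to a normal quasi-projective surface. The general fibre has genus one, $K_X$ is $f$-nef, and all fibres have dimension one.

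We assume neither a section nor $\mathbb Q$-factoriality. Every elliptic threefold has a birational model satisfying (H), and $K_X$ can be taken nef when $\kappa(X)\ge0$ ([N, Appendix], [G2, Corollary 2.7]). The models studied in [G1] satisfy (H); see §7.

For an irreducible curve $Y\subset S$, let $m_Y$ be the gcd of the coefficients of $f^*Y$ over the generic point of $Y$. Put
$$\Theta=\sum_Y\Big(1-\frac1{m_Y}\Big)Y .$$
Let $\delta$ be the gcd of the degrees of all multisections of $f$.

### Previous results

* Grassi [G1, Theorem 4.5] assumes that a smooth model over a resolution of $S$ has no multiple fibres in codimension one. This forbids multiple fibres over the exceptional curves as well. She proves that the singularities of $S$ are of type $\frac1n(1,q)$ with $n\le6$. She gives examples except for $n=5$, $q=2,3,4$. She also computes $\chi(\mathcal O_X)$ under a restriction on the multiple fibres [G1, Corollary 4.7].
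* Gross allows multiple fibres but assumes $K_X\sim0$. He obtains Du Val singularities, of type $A$ for Calabi–Yau threefolds with rational base [Gr, Theorems 0.2 and 2.9]. See [G3, Theorem 2.3] for a recent account.
* Birkar's theorem on polarised Calabi–Yau fibrations [B] gives a positive, non-explicit lower bound for the log discrepancies of $S$ in terms of $\delta$.

I know of no classification that allows arbitrary multiple fibres.

### New results

For each $p\in S$, the germ $(S,\Theta,p)$ is the quotient of $(\mathbb C^2,0)$ by a finite group $\Gamma_p\subset GL_2(\mathbb C)$, with $\Theta$ as branch divisor (Lemma 2.1). The group may contain reflections, that is, nontrivial elements with eigenvalue 1. It records both the singularity of $S$ and the curves of multiple fibres through $p$.

**Theorem A.** *Assume (H) and let $p\in S$. Then $\Gamma_p$ is abelian. Hence $(S,p)$ is a cyclic quotient singularity $\frac1n(1,q)$, with $n\geq 1$, and $\Theta$ is locally supported on the two toric boundary curves. Moreover:*

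**(I)** *Suppose $R^1f_*\mathcal O_X$ is invertible at $p$. Then $|\Gamma_p|$ divides $\delta$. If $n>1$, then $f^{-1}(p)_{\rm red}$ is a smooth elliptic curve or a cycle of rational curves. In that case, on any smooth model over the minimal resolution of $(S,p)$, the fibres over the end curves of the exceptional chain have multiplicity divisible by $n$.*

**(II)** *Suppose $R^1f_*\mathcal O_X$ is not invertible at $p$. Then*
$$\Gamma_p=\{\operatorname{diag}(\zeta,\zeta^d):\zeta\in\mu_N\},\qquad 1\le d<N\le6 .$$
*Thus $(n,q)=(N/m,d/m)$, where $m=\gcd(N,d)$. If $m>1$, then $\Theta$ has exactly one branch $Y$ at $p$, and $m_Y=m$. If $m=1$, then $p\notin\operatorname{Supp}\Theta$, and the basket of $X$ along $f^{-1}(p)$ has the following indices:*

| $N$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| indices | 2, 2, 2, 2 | 3, 3, 3 | 2, 4, 4 | 5, 5 | 2, 3, 6 |

*For $N=5$ the basket consists of $\frac15(1,4,1)$ and $\frac15(2,3,1)$.*

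An irreducible rational curve with one node counts as a cycle.

**Theorem B.** *Every case occurs with $X$ projective and $K_X$ the pull-back of an ample $\mathbb Q$-divisor:*

1. *Every finite abelian $\Gamma\subset GL_2(\mathbb C)$ occurs in type (I), with $X$ smooth and $\delta=|\Gamma|$.*
2. *All fifteen pairs $(N,d)$ occur in type (II). When $\gcd(N,d)=1$, the fibration can be chosen to have a section.*

In particular, the cases with $n=5$ left without examples in [G1] do occur.

**Corollary C.** *Fix $k\ge1$. The singularities that occur on bases of fibrations satisfying (H) with $\delta\mid k$ are exactly*
$$\tfrac1n(1,q)\quad\text{with}\quad n\le6\ \text{ or }\ n\mid k .$$
*The optimal lower bound for their minimal log discrepancies is $\min\{1/3,\,2/k\}$. For all these fibrations, $\operatorname{lcm}(60,k)K_X$ is Cartier.*

**Corollary D.** *Assume (H) with $S$ projective. Then $R^1f_*\mathcal O_X=\mathcal O_S(-L)$ for a Weil divisor $L$, and*
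$$\chi(\mathcal O_X)=-\frac12L\cdot(K_S+L)+\frac12\sum_{p\text{ of type (II)}}\Big(1-\frac1{n_p}\Big).$$

This is the formula of [G1, Corollary 4.7] with no restriction on multiple fibres.

**Corollary E.** *Let $f:X\to S$ be a projective genus one fibration of normal quasi-projective varieties, with $\dim S\ge2$. Suppose that $X$ is terminal, $K_X$ is $f$-nef, and no divisor of $X$ has image of codimension at least two. Then a general complete intersection surface in $S$ has only singularities $\frac1n(1,q)$ with $n\le6$ or $n\mid\delta$.*

**Method.** Grassi analyses chains of curves on a resolution of $S$. We instead pass to a finite cover with smooth base, as Mori and Prokhorov do for conic bundles [MP], and apply the coherent Lefschetz formula to the central fibre. The classification of terminal singularities shows that all fixed points contribute with the same complex argument, so the contributions cannot cancel. This gives the classification. The combination of fixed point formulas, baskets and the terminal lemma is in the spirit of [R].

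## 2. The local cover

In §§2–5 we fix $p$ and shrink $S$ to a small analytic neighbourhood of $p$ whenever necessary. Groups act on functions, forms and cohomology by pull-back. Eigenvalues and weights refer to this action.

**Lemma 2.1.** *There are a ball $B\subset\mathbb C^2$ and a finite linear group $\Gamma=\Gamma_p$ with $S=B/\Gamma$, such that $B\to S$ has ramification index $m_Y$ over each curve $Y$.*

*Proof.* The singularities of $X$ are isolated. Choose a smooth point $x\in X$ over $p$ and a smooth surface germ $H\ni x$ meeting $f^{-1}(p)$ only at $x$. The map $\nu:H\to S$ is finite. Taking norms shows that every Weil divisor on $(S,p)$ is $\mathbb Q$-Cartier.

Every ramification index $e$ of $\nu$ over $Y$ is divisible by $m_Y$. Hence $K_H=\nu^*(K_S+\Theta)+R$, where the coefficients $e/m_Y-1$ of $R$ are nonnegative. By [KM, Proposition 5.20], $(S,\Theta)$ is klt.

The index one cover of $K_S+\Theta$ has ramification index $m_Y$ over each $Y$. It is klt and Gorenstein, so it is smooth or Du Val. Let $B$ be its local universal cover, which is smooth. Since $B\setminus0$ is simply connected, it is the universal cover of the orbifold $(S\setminus p,\Theta)$. So $B\to S$ is Galois, and the action can be linearised. ∎

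Let $W$ be the normalisation of the main component of $X\times_SB$. Write $h:W\to B$ and $\pi:W\to X=W/\Gamma$ for the two maps. Let $C=h^{-1}(0)$ be the scheme-theoretic fibre.

**Lemma 2.2.**

1. *$W$ is terminal, and $\Gamma$ acts freely outside a finite subset of $C$.*
2. *$h$ is flat and $\omega_W\cong\mathcal O_W$.*
3. *$R^1h_*\mathcal O_W$ is invertible, $\omega_C\cong\mathcal O_C$, and $h^0(\mathcal O_C)=h^1(\mathcal O_C)=1$.*

*Proof.* Every coefficient of $f^*Y$ is divisible by $m_Y$. By Abhyankar's lemma, $\pi$ is étale in codimension one, and the multiplicities of the fibre components over $Y$ get divided by $m_Y$. Thus $W$ is terminal [KM, Proposition 5.20], and $h$ has no multiple fibres in codimension one. By purity, $\pi$ is étale over the smooth locus of $X$. This proves (1).

The map $h$ is flat because $W$ is Cohen–Macaulay, $B$ is smooth and the fibres are curves. Choose a rational 3-form on $X$ whose divisor is vertical, and let $D$ be the divisor of its pull-back to $W$. Every component of $D$ dominates a curve, and $D$ is $h$-nef.

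Apply Zariski's lemma over a general disc transverse to each such curve. It gives $D=h^*D_0$ for a $\mathbb Q$-divisor $D_0$. There are no multiple fibres in codimension one, so $D_0$ is integral and therefore principal. This proves (2).

Kollár's theorem on the top direct image [Ko, Proposition 7.6], applied to a resolution of $W$, gives $R^1h_*\omega_W\cong\omega_B$. The algebraic theorem suffices, since the covers in Lemma 2.1 are algebraic on étale neighbourhoods. The top direct image commutes with base change, so $h^1(\mathcal O_C)=1$. Adjunction gives $\omega_C\cong\mathcal O_C$, and duality gives $h^0(\mathcal O_C)=1$. ∎

Choose a semi-invariant generator of $\omega_W$, and let $\chi:\Gamma\to\mathbb C^*$ be its character. Let $\lambda$ be the character of $H^1(C,\mathcal O_C)$. By adjunction and duality,
$$\det=\chi\lambda, \tag{1}$$
where $\det$ is taken on the cotangent space of $B$ at $0$. Also
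$$R^1f_*\mathcal O_X\cong(\mathcal O_B\cdot e)^\Gamma, \tag{2}$$
where $e$ is a generator of character $\lambda$. In particular this sheaf is reflexive of rank one.

### Stabilisers

Let $x\in W$ have nontrivial stabiliser $\Gamma_x$. Gorenstein terminal threefold singularities are isolated hypersurface singularities [R], so their links are simply connected [Mi]. Therefore $(W,x)$ and the index one cover of $(X,\pi(x))$ are both the local universal cover, and they coincide. It follows that
$$\chi:\Gamma_x\xrightarrow{\ \sim\ }\mu_r,\qquad r=\text{the index of }\pi(x). \tag{3}$$

We use Mori's classification ([Mo], [R, §6]). There is an equivariant embedding $(W,x)=\{\varphi=0\}\subset\mathbb C^4$ for which the weights of $(x_1,x_2,x_3,x_4;\varphi)$ are one of the following:

* **(a)** $(u,-u,1,0;\,0)$ with $\gcd(u,r)=1$;
* **(b)** $(1,3,1,2;\,2)$ with $r=4$. Here we put $u=1$.

Smooth points of $W$ are included in (a), with $\varphi=x_4$. In both cases the residue generator of $\omega_W$ has weight 1, in agreement with (3).

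Put $\ell=\operatorname{ord}\varphi(0,0,0,x_4)$. This is finite because fixed points are isolated. In case (a), the basket of $\pi(x)$ consists of $\ell$ copies of $\frac1r(u,-u,1)$. In case (b), $\ell$ is odd, and the basket consists of one $\frac14(1,3,1)$ and $(\ell-1)/2$ copies of $\frac12(1,1,1)$.

For $1\ne g\in\Gamma_x$, put $\ell_x(g)=\ell$, except that $\ell_x(g)=1$ in case (b) when $g$ has order 4. For $1\neq g\in\Gamma$ define
$$\sigma(g)=\sum_{x\in W^g}\frac{\ell_x(g)}{|1-\chi(g)^{u_x}|^2}. \tag{4}$$
Each $\chi(g)^{u_x}$ has the same order as $g$. Each summand is at least $\ell_x(g)/4$.

## 3. A Lefschetz identity

For a $\Gamma$-equivariant coherent sheaf $\mathcal F$ on $W$, consider the virtual representation
$$V(\mathcal F)=\sum_{i,j}(-1)^{i+j}H^i\big(C,\mathcal Tor_j^{\mathcal O_W}(\mathcal F,\mathcal O_C)\big).$$
It is the class of the derived fibre at $0$ of the perfect complex $Rh_*\mathcal F$. So its dimension is the Euler characteristic of $\mathcal F$ on a general fibre of $h$.

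**Proposition 3.1.** *Let $1\ne g\in\Gamma$ have eigenvalues $\alpha,\beta$.*

1. *If $W^g=\emptyset$, or if $g$ is a reflection, then $g$ has trace zero on every $V(\mathcal F)$. In particular $\lambda(g)=1$.*
2. *In all cases,*
$$(1-\chi(g))(1-\lambda(g))=(1-\alpha)(1-\beta)\,\sigma(g). \tag{5}$$

*Proof.* We use the following case of the Lefschetz–Riemann–Roch theorem ([D], [BFQ]). Let $g$ be an automorphism of finite order of a smooth projective variety $M$. Let $\mathcal G$ be an equivariant coherent sheaf whose support meets $M^g$ in a finite set. Then
$$\sum_i(-1)^i\operatorname{tr}(g\mid H^i(\mathcal G))=\sum_x\tau_x(\mathcal G),$$
where
$$\tau_x(\mathcal G)=\frac{\sum_j(-1)^j\operatorname{tr}\big(g\mid \mathcal Tor_j^{\mathcal O_M}(\mathcal G,\mathcal O_{M^g})_x\big)}{\det(1-g\mid N^\vee_{M^g/M,x})}.$$

A power of a relatively ample bundle pulled back from $X$ embeds $W$ equivariantly in some $\mathbb P^k\times B$. Take $M=\mathbb P^k\times\mathbb P^2$. Apply the formula to the sheaves $\mathcal Tor_j^{\mathcal O_W}(\mathcal F,\mathcal O_C)$, which are supported on the projective curve $C$.

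These sheaves are the homology of the Koszul complex of $\mathcal F$ on eigencoordinates $s,t$ of $B$. Since $W\cap M^g=W^g$ is finite, the local term $\tau_x(\mathcal F)$ is already defined for each $x\in W^g$. The four terms of the Koszul complex are copies of $\mathcal F$ twisted by $1,\alpha,\beta,\alpha\beta$. Additivity of $\tau_x$ gives
$$\operatorname{tr}(g\mid V(\mathcal F))=(1-\alpha)(1-\beta)\sum_{x\in W^g}\tau_x(\mathcal F). \tag{6}$$
For $\mathcal F=\mathcal O_W$, the left side is $1-\lambda(g)$. This proves the first assertion.

Next we compute $\tau_x(\mathcal O_W)$. Near $x$, the space $W$ is cut out in $M$ by $\varphi$ and by some further eigencoordinates. Each further coordinate that is invariant cuts down $M^g$ by one dimension. Each one that is not invariant contributes the same factor to the numerator and the denominator. So we may compute in $\mathbb C^4$.

Write $\zeta=\chi(g)$. In case (a), and in case (b) with $g$ of order 2, the fixed locus in $\mathbb C^4$ is the $x_4$-axis. The numerator is then $\ell$. In case (b) with $g$ of order 4, the fixed locus is the origin. The numerator is then $1-\zeta^2$, and it cancels the factor of the denominator coming from $x_4$. In all cases
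$$\tau_x(\mathcal O_W)=\frac{\ell_x(g)}{(1-\zeta)(1-\zeta^u)(1-\zeta^{-u})}.$$
Substituting in (6) gives (5). ∎

## 4. The case $\lambda\neq1$

Write $\{y\}$ for the fractional part of $y$. We use the **terminal lemma** ([MS], [R, §5]): if $w_1,w_2,w_3$ are prime to $r$ and $\sum_i\{jw_i/r\}>1$ for all $0<j<r$, then $w_i+w_k\equiv0\pmod r$ for some $i\ne k$.

**Proposition 4.1.** *If $\lambda(g)\ne1$, then the eigenvalues of $g$ are $\chi(g)$ and $\lambda(g)$, and $g$ has order at most 6.*

*Proof.* By Proposition 3.1, $g$ has a fixed point. Let $r$ be the order of $g$. By (3), $\chi$ identifies $\langle g\rangle$ with $\mu_r$. Write the eigenvalues of $\zeta\in\mu_r$ as $\zeta^a,\zeta^b$, and write $\lambda(\zeta)=\zeta^d$. Congruences in this proof are modulo $r$.

We have $d\not\equiv0$, and (1) gives $a+b\equiv1+d$. Every element of $\langle g\rangle$ has a fixed point. So for every $\zeta\ne1$,
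$$(1-\zeta)(1-\zeta^d)=(1-\zeta^a)(1-\zeta^b)\,\sigma(\zeta),\qquad\sigma(\zeta)>0. \tag{7}$$

*Step 1: zeros and arguments.* Comparing zeros in (7), the kernel of $\zeta\mapsto\zeta^d$ is the union of the kernels of $\zeta\mapsto\zeta^a$ and $\zeta\mapsto\zeta^b$. These two subgroups meet trivially, and their union is a group, so one of them is trivial. After interchanging $a$ and $b$ if necessary,
$$\gcd(a,r)=1,\qquad\gcd(b,r)=\gcd(d,r)=:m .$$

We claim that for all integers $j$,
$$\{j/r\}+\{jd/r\}=\{ja/r\}+\{jb/r\}. \tag{8}$$
If $jd\equiv0$, then $jb\equiv0$ and $ja\equiv j$, so (8) holds. Otherwise all four fractional parts lie in $(0,1)$. Use
$$1-e^{2\pi i\theta}=-2i\sin(\pi\theta)\,e^{\pi i\theta}$$
and compare arguments in (7). The difference of the two sides of (8) is an even integer. It lies strictly between $-2$ and $2$, so it is zero.

Put $\eta=e^{2\pi i/r}$. We show next that $\{a,b\}=\{1,d\}$ modulo $r$.

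*Step 2: the case $m>1$.* Multiply (8) by $\eta^j$ and sum over $j$ modulo $r$. The terms involving $b$ and $d$ contribute zero, because their fractional parts have period $r/m$. For any $r$-th root of unity $\xi\ne1$, we have $\sum_{j=0}^{r-1}(j/r)\xi^j=1/(\xi-1)$. Hence
$$\frac1{\eta-1}=\frac1{\eta^{a'}-1},\qquad\text{where } aa'\equiv1 .$$
So $a\equiv1$, and then $b\equiv d$.

*Step 3: the case $m=1$.* By (8), for $0<j<r$,
$$\{ja/r\}+\{jb/r\}+\{-jd/r\}=1+j/r>1 .$$
The terminal lemma gives $a\equiv d$, $b\equiv d$, or $a+b\equiv0$. The first two alternatives give the claim.

In the third, $d\equiv-1$, and we may assume $1\le a\le r/2$. We must show that $a=1$. Equation (7) gives
$$\sigma(\eta)=\frac{\sin^2(\pi/r)}{\sin^2(\pi a/r)} .$$

If $a\ge3$, then $r\ge7$ and
$$\frac{\sin(\pi a/r)}{\sin(\pi/r)}\ge\frac{\sin(3\pi/r)}{\sin(\pi/r)}=1+2\cos\frac{2\pi}r>2 .$$
So $\sigma(\eta)<1/4$, which contradicts (4).

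If $a=2$, then $r\ge5$ is odd and $\sigma(\eta)=|1+\eta|^{-2}<1/2$. So (4) has a single term, with numerator 1. Hence $|1-\xi|=|1+\eta|$ for some $\xi\in\mu_r$. This forces $\xi=-\eta^{\pm1}$, which is impossible for odd $r$.

This proves the assertion on eigenvalues.

*Step 4: the order.* Now (7) gives $\sigma(\zeta)=1$ for every generator $\zeta$ of $\mu_r$. Fix $x\in W^g$ and choose the generator with $\zeta^{u_x}=\eta$. Then (4) gives $|1-\eta|\ge1$, that is, $r\le6$. ∎

**Proposition 4.2.** *If $\lambda\ne1$, then $R^1f_*\mathcal O_X$ is not invertible at $p$, and all the conclusions of Theorem A(II) hold.*

*Proof.* Let $\Gamma_0=\ker\chi$. By (3), $\Gamma_0$ acts freely on $W$. Proposition 3.1 and (1) give $\Gamma_0\subset\ker\lambda\cap SL_2(\mathbb C)$.

Suppose $\Gamma_0\ne1$. Then $\Gamma_0$ has no nonzero invariant vector, so $\sum_{\gamma\in\Gamma_0}\gamma=0$ as a matrix. For $g\notin\ker\lambda$ and $\gamma\in\Gamma_0$, Proposition 4.1 gives $\operatorname{tr}(g\gamma)=\chi(g)+\lambda(g)$. Summing over $\gamma$, we obtain
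$$\chi(g)=-\lambda(g)\qquad\text{for all }g\notin\ker\lambda .$$
Take such a $g$. Then $\chi(g^2)=\lambda(g^2)$, so the displayed identity forces $g^2\in\ker\lambda$. Hence $\lambda(g)=-1$ and $\chi(g)=1$. This contradicts $\Gamma_0\subset\ker\lambda$.

So $\chi$ identifies $\Gamma$ with some $\mu_N$. Apply Proposition 4.1 to a generator. We get $N\le6$, and coordinates $s,t$ of weights $1,d$, where $\lambda(\zeta)=\zeta^d$ and $1\le d<N$.

The subgroup generated by reflections is $\mu_m$, with $m=\gcd(N,d)$. On the coordinates $(s^m,t)$ of $B/\mu_m$, the quotient group acts as $\frac1n(1,q)$, where $(n,q)=(N/m,d/m)$. This gives the assertions about $S$ and $\Theta$. By (2),
$$R^1f_*\mathcal O_X\cong(t\,\mathcal O_B)^\Gamma. \tag{9}$$
This is the ideal of a toric boundary curve. It is not invertible, because $n>1$.

Finally let $m=1$. Then (5) gives $\sigma(\zeta)=1$ for all $\zeta\ne1$. A point of index $r$ has $N/r$ preimages in $W$. Write the basket points as $Q=\frac1{r_Q}(u_Q,-u_Q,1)$. The description of baskets in §2 turns (4) into
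$$\sum_{Q:\ \zeta^{r_Q}=1}\frac N{r_Q}\cdot\frac1{|1-\zeta^{u_Q}|^2}=1\qquad(1\neq\zeta\in\mu_N).$$
For $\xi$ of order $2,3,4,6$, the value of $|1-\xi|^{-2}$ is $\frac14,\frac13,\frac12,1$ respectively. Let $k_r$ be the number of basket points of index $r$. The equations become:

* $N=2$: $k_2=4$.
* $N=3$: $k_3=3$.
* $N=4$: $k_4=2$ and $k_4+2k_2=4$.
* $N=6$: $k_6=1$, $k_6+2k_3=3$ and $k_6+3k_2=4$.

For $N=5$, the two possible values of $|1-\xi|^{-2}$ are $(5\pm\sqrt5)/10$, so each occurs exactly once. This gives the table. ∎

## 5. The case $\lambda=1$

**Lemma 5.1.** *If $H^1(C,\mathbb Q)\ne0$, then $C$ is reduced, and it is a smooth elliptic curve or a cycle of rational curves.*

*Proof.* Let $Z\subsetneq C$ be a closed subscheme. By duality, $H^1(\mathcal O_Z)^\vee=\operatorname{Hom}(\mathcal O_Z,\mathcal O_C)$. This is the space of global functions on $C$ annihilated by the nonzero ideal of $Z$. All global functions are constant, so $H^1(\mathcal O_Z)=0$.

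Let $C^+$ be the seminormalisation of $C_{\rm red}$. It is homeomorphic to $C$. Let $g_i$ be the genera of the normalised components, and let $b$ be the first Betti number of the incidence graph of components and singular points. Then
$$b_1(C)=2\sum g_i+b,\qquad h^1(\mathcal O_{C^+})=\sum g_i+b .$$
So $h^1(\mathcal O_{C^+})>0$. The maps $H^1(\mathcal O_C)\to H^1(\mathcal O_{C_{\rm red}})\to H^1(\mathcal O_{C^+})$ are surjective. By the first paragraph, $C=C_{\rm red}$.

Both $\mathcal O_C$ and $\mathcal O_{C^+}$ now have Euler characteristic zero, so $C=C^+$. A seminormal Gorenstein curve is nodal. A connected nodal curve with trivial dualising sheaf is a smooth elliptic curve or a cycle. ∎

**Proposition 5.2.** *If $\lambda=1$, then $\Gamma$ is abelian, $R^1f_*\mathcal O_X$ is invertible at $p$, and all the conclusions of Theorem A(I) hold.*

*Proof.* Invertibility follows from (2). By (5) and the positivity of the terms in (4):

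> $(*)$ Every nontrivial element of $\Gamma$ with a fixed point on $W$ is a reflection.

*Divisibility.* By $(*)$ and Proposition 3.1, the character of any $V(\mathcal F)$ vanishes on $\Gamma\setminus\{1\}$. Its inner product with the trivial character is an integer, so $|\Gamma|$ divides $\dim V(\mathcal F)$. Take for $\mathcal F$ the structure sheaf of the reduced preimage of a multisection. Then $\dim V(\mathcal F)$ is the degree of that multisection. Hence $|\Gamma|$ divides $\delta$.

*The group, when $H^1(C,\mathbb Q)=0$.* The curve $C$ is connected, and $H^2(C,\mathbb Q)$ is a permutation representation. So every $g$ has positive topological Lefschetz number on $C$, and has a fixed point. By (3), $\chi$ is injective, so $\Gamma$ is cyclic. By $(*)$, $\Gamma$ is trivial or generated by a reflection. Hence $S$ is smooth at $p$.

*The group, when $H^1(C,\mathbb Q)\neq0$.* Apply Lemma 5.1. The group $\Gamma$ acts faithfully on $C$ by Lemma 2.2. It fixes a generator of $H^0(\omega_C)$ because $\lambda=1$. If $C$ is smooth, then $\Gamma$ acts by translations and is abelian.

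If $C$ is a cycle, the residues of the invariant generator orient it. So $\Gamma$ acts on the nodes by rotations. The kernel $\Gamma_1$ of this action is the stabiliser of a node, so $\chi$ is injective on $\Gamma_1$. Since $\Gamma_1$ is normal and $\chi$ is invariant under conjugation, $\Gamma_1$ is central. The quotient $\Gamma/\Gamma_1$ is cyclic, so $\Gamma$ is abelian.

Accordingly, $f^{-1}(p)_{\rm red}=C/\Gamma$ is a smooth elliptic curve or a cycle.

*Multiplicities.* Diagonalise $\Gamma$, and let $R$ be the subgroup generated by reflections. Then $B/R$ is smooth, and $\Gamma/R\cong\mu_n$ acts on suitable coordinates $y_1,y_2$ with weights $1,q$. By $(*)$, $\Gamma/R$ acts freely on $W/R$. So $W/R\to X$ is étale.

Let $n>1$. The end curves of the minimal resolution correspond to the toric valuations $\frac1n(1,q)$ and $\frac1n(q',1)$, where $qq'\equiv1\pmod n$. The functions $y_1^n$ and $y_2^n$ on $S$ vanish to order one along these two curves respectively. Both functions have $n$-th roots on an étale cover of $X$. So their orders along any divisor over $X$ are divisible by $n$. This proves the assertion on multiplicities. ∎

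Propositions 4.2 and 5.2 together prove **Theorem A**.

## 6. Examples: proof of Theorem B

For $k\ge2$, let $A_k$ be the smooth projective curve $w^k=P_k(z)$, where $P_k$ has degree $3k$ and simple roots. Its genus is at least 2. The group $\mu_k$ acts on $w$ with weight 1. It fixes the points $w=0$, where $w$ is a local coordinate, and acts freely elsewhere.

In both constructions, $X\to S$ is the quotient of a fibration with a section by a group acting faithfully on the base and freely in codimension one on the total space. So $\Theta$ is the branch divisor of the quotient map on the base. Near a fixed point of the base, the given fibration is therefore the cover $W\to B$ of §2.

### Type (I)

Diagonalise $\Gamma$, so that $\Gamma\subset\mu_k\times\mu_k$ for some $k\geq 2$. Embed $\Gamma$ in an elliptic curve $E$ as a group of translations. Put
$$X=(A_k\times A_k\times E)/\Gamma\longrightarrow S=(A_k\times A_k)/\Gamma .$$
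The action is free, so $X$ is smooth and $K_X$ is the pull-back of an ample $\mathbb Q$-divisor. At the image of a point with both $w$-coordinates zero, $\Gamma_p=\Gamma$ and $\lambda=1$. The image of $A_k\times A_k\times\{0\}$ is a multisection of degree $|\Gamma|$. By Theorem A, $\delta=|\Gamma|$.

### Type (II)

We first give a smooth relatively minimal elliptic surface $\mathcal E\to\mathbb A^1_t$ with a section and a faithful $\mu_N$-action, such that $t$ has weight $d$ and $\omega_{\mathcal E}$ has an invariant generator.

If $N\in\{2,3,4,6\}$ and $\gcd(N,d)=1$, take $\mathcal E=E\times\mathbb A^1$. Here $\mu_N$ acts on a suitable elliptic curve $E$ by group automorphisms, with weight $-d$ on its 1-form. These seven cases give Examples 3.1–3.7 of [G1].

The other eight cases are in the table. The surface $\mathcal E$ is the closure of the given affine surface in (ambient space) $\times\,\mathbb A^1$.

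| $(N,d)$ | equation | ambient space | weights of $(x,y)$ |
|---|---|---|---|
| $(5,d)$, $1\le d\le4$ | $y^2-x^3=t$ | $\mathbb P^2$ | $(2d,3d)$ |
| $(6,3)$ | $x^3+y^3=t$ | $\mathbb P^2$ | $(1,-1)$ |
| $(6,2)$ | $x^4+y^2=t$ | $\mathbb P(1,2,1)$ | $(-1,1)$ |
| $(6,4)$ | $x^4+y^2=t$ | $\mathbb P(1,2,1)$ | $(1,-1)$ |
| $(4,2)$ | $x^2+y^2=t(1+x^2y^2)$ | $\mathbb P^1\times\mathbb P^1$ | $(1,-1)$ |

Each $\mathcal E$ is smooth, and a base point of the pencil gives a section. The fibres are anticanonical curves, so the residue form generates $\omega_{\mathcal E}$. This form is $dx\wedge dy$ in the first four rows and $dx\wedge dy/(1+x^2y^2)$ in the last. It is invariant in each case.

Now we compactify. Let $\overline{\mathcal E}\to\mathbb P^1$ be the relatively minimal smooth completion. The action extends to it by uniqueness. Put $m=\gcd(N,d)$ and $n=N/m$. Let $\mu_N$ act on $A_n$ through $\zeta\mapsto\zeta^d$.

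Choose a cubic $Q(z)$ with simple roots, none of them a root of $P_n$. The equivariant map $t=w/Q(z):A_n\to\mathbb P^1$ is unramified over $0$ and $\infty$. After multiplying $Q$ by a general constant, it is unramified over all critical values of $\overline{\mathcal E}\to\mathbb P^1$. So
$$\mathcal E'=\overline{\mathcal E}\times_{\mathbb P^1}A_n$$
is a smooth relatively minimal elliptic surface with a section. By Kodaira's formula, $K_{\mathcal E'}$ is the pull-back of an ample divisor on $A_n$.

Every $1\ne g\in\mu_N$ has determinant one at each of its fixed points on $\mathcal E'$:

* If $g\notin\mu_m$, its fixed points lie over $w=0$. There $\mathcal E'$ is locally equivariantly isomorphic to $\mathcal E$.
* If $g\in\mu_m$, it acts trivially on $A_n$. It preserves a rational 2-form whose divisor is pulled back from $A_n$. So it preserves a generator of $\omega_{\mathcal E'}$ near every fibre.

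Put
$$X=(A_N\times\mathcal E')/\mu_N\longrightarrow S=(A_N\times A_n)/\mu_N .$$
The singularities of $X$ are of type $\frac1r(1,u,-u)$ with $\gcd(u,r)=1$, so they are terminal. The fibres are curves, and $K_X$ is the pull-back of an ample $\mathbb Q$-divisor.

At the image of a fixed point of $A_N\times A_n$, the group has weights $(1,d)$ and $\chi(\zeta)=\zeta$. By (1), $\lambda(\zeta)=\zeta^d$, so the point has type (II). When $m=1$, the zero section is invariant and descends to a section of $X\to S$. This proves **Theorem B**. ∎

**Equidimensionality is necessary.** The introduction of [G1] reports a result of Kawamata: when multiple fibres are allowed, any quotient singularity can occur on the base of a minimal elliptic threefold. By Theorem A, no such example with a non-cyclic group is equidimensional.

Here is a family of such examples. Let $G\subset GL_2(\mathbb C)$ be finite without reflections, and put $G_0=G\cap SL_2(\mathbb C)$. Let $T$ be the minimal resolution of $\mathbb C^2/G_0$, and let the cyclic group $G/G_0$ act faithfully on $E$ by translations. Then $(T\times E)/(G/G_0)\to\mathbb C^2/G$ has smooth total space and torsion canonical class. Its central fibre is a surface whenever $G_0\ne1$.

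## 7. The corollaries, and the earlier theorems

**Proof of Corollary C.** In type (I), $n$ divides $|\Gamma_p|$, which divides $k$. In type (II), $n\le6$. Conversely, Theorem B realises $\frac1n(1,q)$ with $\delta=n$ for every $n$, and with $\delta=1$ for $n\le6$.

The minimal log discrepancy of $\frac1n(1,q)$ is at least $2/n$, with equality for $q=1$. By (3), the index of any point over $p$ divides $|\Gamma_p|$, and $|\Gamma_p|$ divides $k$ or $60$. ∎

**Proof of Corollary D.** The divisor $L$ exists by (2). The Leray spectral sequence gives $\chi(\mathcal O_X)=\chi(\mathcal O_S)-\chi(\mathcal O_S(-L))$. Riemann–Roch for surfaces with quotient singularities [R, §8] gives
$$\chi(\mathcal O_S(-L))=\chi(\mathcal O_S)+\tfrac12L\cdot(L+K_S)+\sum_pc_p .$$
Here $c_p=0$ where the sheaf is invertible. At a point of type (II), (9) shows that the sheaf is the invariant part of a free module on $B/\mu_m$ whose generator has $\mu_n$-weight $q$. Hence
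$$c_p=\frac1n\sum_{1\ne\zeta\in\mu_n}\frac{\zeta^q-1}{(1-\zeta)(1-\zeta^q)}=-\frac{n-1}{2n}.$$
The formula follows. ∎

**Proof of Corollary E.** The locus in $S$ where the fibres have dimension at least two has codimension at least three. So a general complete intersection surface $T\subset S$ avoids it. By Bertini's theorem and adjunction, $T$ is normal, $f^{-1}(T)$ is terminal, and its canonical divisor is nef over $T$. Thus $f^{-1}(T)\to T$ satisfies (H). Restricting multisections shows that its invariant $\delta$ divides that of $f$. Apply Corollary C. ∎

**Grassi's theorem is a special case.** The construction in [G1, Theorem 0.3] starts with a smooth non-uniruled elliptic threefold $\widetilde X$ and flattens the fibration over a smooth surface $S_1$. It then contracts the support of the negative part of $K_{S_1}+\Lambda$, where $\Lambda$ is the divisor in the canonical bundle formula. This gives $S_1\to\bar S$ and a minimal model $\bar X\to\bar S$.

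This model satisfies (H). Suppose that a prime divisor $D\subset\bar X$ mapped to a point. Since $\bar X$ is a minimal model, $D$ also appears on $\widetilde X$. By flatness it dominates a curve $Z\subset S_1$, which must be contracted in $\bar S$. Every pluricanonical form of sufficiently divisible degree $k$ comes from a section of $k(K_{S_1}+\Lambda)$. That section vanishes along $Z$, so the form vanishes along $D$. This contradicts the semiampleness of $K_{\bar X}$.

If there are no multiple fibres over curves of $S_1$, Theorem A(I) excludes singular points of type (I). Every singular point of $\bar S$ then has type (II), so $n\le6$. This is the bound of [G1, Theorem 4.5].

The surfaces $S$ in Theorem B are themselves surfaces $\bar S$ in her sense. Each is the canonical model of $X$, so there is a birational morphism $\bar S\to S$. It contracts no curve, because $\bar X$ and $X$ are isomorphic in codimension one and $X\to S$ is equidimensional. The examples with a section have no multiple fibres in codimension one on any model. They therefore supply the missing cases with $n=5$.

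**The case of trivial canonical class.** If $K_X$ is Cartier, then $\Gamma_p$ acts freely by (3), so every point has type (I). If $K_X\sim0$, then also $\chi=1$, and (1) gives $\Gamma_p\subset SL_2(\mathbb C)$. The singularities of $S$ are then of type $A_{n-1}$ with $n\mid\delta$. This recovers Gross's description of the singularities and adds the divisibility.

## References

Numbering in [G1], [G2] and [Gr] follows the arXiv versions.

* **[B]** C. Birkar, *Singularities on Fano fibrations and beyond*, arXiv:2305.18770.
* **[BFQ]** P. Baum, W. Fulton, G. Quart, *Lefschetz–Riemann–Roch and coherent sheaves on singular varieties*, Acta Math. 143 (1979).
* **[D]** P. Donovan, *The Lefschetz–Riemann–Roch formula*, Bull. Soc. Math. France 97 (1969).
* **[G1]** A. Grassi, *The singularities of the parameter surface of a minimal elliptic threefold*, Internat. J. Math. 4 (1993); arXiv:alg-geom/9202025.
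* **[G2]** A. Grassi, *Log contractions and equidimensional models of elliptic threefolds*, J. Algebraic Geom. 4 (1995); arXiv:alg-geom/9305003.
* **[G3]** A. Grassi, *Spectrum bounds in geometry*, arXiv:2304.07819.
* **[Gr]** M. Gross, *A finiteness theorem for elliptic Calabi–Yau threefolds*, Duke Math. J. 74 (1994); arXiv:alg-geom/9305002.
* **[Ko]** J. Kollár, *Higher direct images of dualizing sheaves I*, Ann. of Math. 123 (1986).
* **[KM]** J. Kollár, S. Mori, *Birational geometry of algebraic varieties*, Cambridge University Press, 1998.
* **[Mi]** J. Milnor, *Singular points of complex hypersurfaces*, Princeton University Press, 1968.
* **[Mo]** S. Mori, *On 3-dimensional terminal singularities*, Nagoya Math. J. 98 (1985).
* **[MP]** S. Mori, Yu. Prokhorov, *On $\mathbb Q$-conic bundles*, Publ. Res. Inst. Math. Sci. 44 (2008).
* **[MS]** D. Morrison, G. Stevens, *Terminal quotient singularities in dimensions three and four*, Proc. Amer. Math. Soc. 90 (1984).
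* **[N]** N. Nakayama, *Local structure of an elliptic fibration*, Adv. Stud. Pure Math. 35 (2002).
* **[R]** M. Reid, *Young person's guide to canonical singularities*, Proc. Sympos. Pure Math. 46, Part 1 (1987).
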